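\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Uncertainty without cyclotomy]{The uncertainty principle for $\Z/p\Z$ without cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. A theorem of Tao states that two non-empty sets $A,B \subseteq \Z/p\Z$ are the supports of a complex function and of its Fourier transform exactly when
$$ |A|+|B| \geq p+1. $$
We give a short proof which needs no determinants and no algebraic number theory, not even the irreducibility of the cyclotomic polynomial. A second variable turns the problem into a linear system with integer coefficients. Modulo $p$, the inequality then comes from the fact that a non-zero polynomial has no more roots than its degree.
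\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex function on a finite abelian group $G$, let $\hat f$ be its Fourier transform, and write $\supp(f)$ for the set on which $f$ does not vanish. Unless $f=0$, the two supports cannot both be small: the classical \emph{uncertainty principle} \cite{donoho}, \cite{smith} gives
$$ |\supp(f)|\,|\supp(\hat f)| \geq |G|, $$
with equality for the indicator function of a subgroup.

Much more is true when $G$ is the additive group of the field $\F_p=\Z/p\Z$. Here we put $\omega := e^{2\pi i/p}$, so that the Fourier transform and its inverse are
$$ \hat f(\xi) := \frac1p \sum_{x\in\F_p} f(x)\,\omega^{-x\xi},
\qquad f(x) = \sum_{\xi\in\F_p} \hat f(\xi)\,\omega^{x\xi}. $$
The purpose of this note is to simplify the proof of the following result of Tao \cite{tao}.

\begin{theorem}\label{main}
Let $p$ be a prime. Every non-zero $f:\F_p\to\C$ satisfies\footnote{The inequality is due independently to Bir\'o and to Meshulam; see \cite{frenkel}, \cite{ekl} for its history.}
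\begin{equation}\label{ineq}
|\supp(f)| + |\supp(\hat f)| \geq p+1.
\end{equation}
In the other direction, for all non-empty $A,B\subseteq\F_p$ with $|A|+|B|\geq p+1$, some $f:\F_p\to\C$ has $\supp(f)=A$ and $\supp(\hat f)=B$.
\end{theorem}

The idea is to replace $f(x)$ by the function $f(x)\omega^{-y}$ on the plane $\F_p^2$. A zero of $f$ becomes a vertical line of zeroes. The character of frequency $\xi$ becomes $\omega^{x\xi-y}$, which is constant on the lines of slope $\xi$. Neither property mentions $\omega$, so both still make sense for functions with values in $\F_p$.

For a function $u$ on $\F_p^2$, with values in any field, define the difference along slope $\xi\in\F_p$ by
$$ \Delta_\xi u(x,y) := u(x+1,y+\xi)-u(x,y). $$
These operators commute with each other. Given sets $S,B\subseteq\F_p$, we write $\Delta_B := \prod_{\xi\in B}\Delta_\xi$ and consider the system
\begin{equation}\label{system}
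u = 0 \ \text{ on } S\times\F_p, \qquad \Delta_B u = 0 \ \text{ on } \F_p^2.
\end{equation}

\begin{lemma}\label{modp}
If \eqref{system} has a non-zero solution $u:\F_p^2\to\F_p$, then $|S|<|B|$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, an $\F_p$-valued function on $\F_p$ or $\F_p^2$ is given by a unique polynomial of degree less than $p$ in each variable. So we may write
$$ u(x,y) = g(x)\,y^m + (\text{lower powers of } y), $$
where $m<p$ and $g$ is a non-zero polynomial, with leading term $cx^d$ and $d<p$. For $s\in S$ the polynomial $u(s,y)$ is zero, so $g(s)=0$. Hence $|S|\leq d$.

The operator $\Delta_\xi$ does not raise the degree in either variable, and whatever the value of $\xi$,
$$ \Delta_\xi u(x,y) = \bigl(g(x+1)-g(x)\bigr)\,y^m + (\text{lower powers of } y). $$
If $n:=|B|$ were at most $d$, then applying this $n$ times would show that the coefficient of $x^{d-n}y^m$ in $\Delta_B u$ is $c\,d(d-1)\cdots(d-n+1)$. This is non-zero because $d<p$, contradicting $\Delta_B u=0$. Therefore $|S|\leq d<|B|$.
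\end{proof}

\begin{corollary}\label{complex}
If \eqref{system} has a non-zero solution $u:\F_p^2\to\C$, then $|S|<|B|$.
\end{corollary}

\begin{proof}
The conditions \eqref{system} are homogeneous linear equations with integer coefficients in the $p^2$ unknowns $u(x,y)$. As they have a non-zero complex solution, Gaussian elimination gives a non-zero rational one. Scale it so that its values are integers with greatest common divisor $1$. Its reduction modulo $p$ is then a non-zero solution, and Lemma \ref{modp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\neq0$, let $S$ be its set of zeroes, and let $B:=\supp(\hat f)$. The non-zero function
$$ u(x,y) := f(x)\,\omega^{-y} = \sum_{\xi\in B}\hat f(\xi)\,\omega^{x\xi-y} $$
vanishes on $S\times\F_p$. Also $\Delta_B u=0$, since $\Delta_\xi$ annihilates the term indexed by $\xi$. Corollary \ref{complex} gives $p-|\supp(f)|<|\supp(\hat f)|$, which is \eqref{ineq}.

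For the second assertion, let $|A|+|B|\geq p+1$. For each $a\in A$, pick a set $A_a\subseteq A$ of size $p+1-|B|$ containing $a$. Asking a Fourier transform to vanish outside $B$ imposes only $p-|B|$ linear conditions, so some non-zero $f_a$ has $\supp(f_a)\subseteq A_a$ and $\supp(\hat f_a)\subseteq B$. By \eqref{ineq}, both inclusions are equalities. Now let $f:=\sum_{a\in A}t_af_a$. Each $f(x)$ with $x\in A$, and each $\hat f(\xi)$ with $\xi\in B$, is a non-zero linear form in $(t_a)\in\C^A$. For $(t_a)$ outside the finitely many hyperplanes that these forms define, $\supp(f)=A$ and $\supp(\hat f)=B$.
\end{proof}

As a consequence we recover Chebotar\"ev's theorem of 1926 (see \cite{sl}) that every square submatrix of $(\omega^{x\xi})_{x,\xi\in\F_p}$ is invertible. Indeed, a singular $n\times n$ submatrix would give a non-zero combination of $n$ characters with at least $n$ zeroes, which \eqref{ineq} forbids. Other proofs of Chebotar\"ev's theorem include those of Dieudonn\'e \cite{d}, Newman \cite{newman}, and Evans and Isaacs \cite{ei}; see \cite{gkk} for further references. Tao \cite{tao} proves it first, by factoring and differentiating a generalized Vandermonde determinant, and deduces Theorem \ref{main} from it. He remarks that the proofs known to him all draw on the algebra of the cyclotomic integers.

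The simplest earlier proof that we know, and the closest to ours, is that of Frenkel \cite{frenkel}, found also by Goldstein, Guralnick and Isaacs \cite[\S6]{ggi} (see also \cite[\S4]{ekl}). After moving the coefficients into $\Z[\omega]$, Frenkel uses three ingredients:
\begin{itemize}
\item[(i)] the isomorphism $\Z[\omega]/(1-\omega)\cong\F_p$, which he derives from the irreducibility of $1+z+\dots+z^{p-1}$;
\item[(ii)] a descent in $\Z[\omega]$, resting on the fact that no non-zero element is divisible by every power of $1-\omega$;
\item[(iii)] an inductive lemma which bounds the multiplicity of a non-zero root of a polynomial of degree less than $p$ over $\F_p$ in terms of its number of monomials.
\end{itemize}
We follow the same strategy of passing to a polynomial in characteristic $p$, but need none of (i)--(iii). Multiplication by $\omega$ has become a translation in $y$, and translations leave the top coefficient in $y$ unchanged. This observation, together with clearing denominators in $\Q$, does the work of (i) and (ii). In place of (iii) we only count the roots of $g$.

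Finally, we note where the hypotheses enter. The primality of $p$ is needed only in Lemma \ref{modp}. The fact that $\C$ has characteristic zero is what makes Corollary \ref{complex} work, and some such step is unavoidable, since the analogue of \eqref{ineq} can fail over finite fields \cite{ggi}, \cite{ekl}.

\section{Acknowledgements}

Besides the debt to \cite{frenkel} and \cite{ggi} described above, several ideas used here come from elsewhere. The deduction of the second half of Theorem \ref{main} from \eqref{ineq} is Tao's argument \cite{tao}, slightly rearranged. Products of directional differences are a classical tool for functions constant along lines, and are standard in discrete tomography \cite{ht}. Reading off a top coefficient is the usual device of the polynomial method \cite{anr}. A relative of Lemma \ref{modp} appears in work of Kiss and Somlai \cite[\S3]{ks}. Following Ghidelli, they use R\'edei polynomials to show that a subset of $\F_p^2$ which is equidistributed in all but a few directions has projections of low degree modulo $p$. What we believe to be new is the passage from $f$ to the integer system \eqref{system}, and the resulting proof of \eqref{ineq}.

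\begin{thebibliography}{99}

\bibitem{anr} N. Alon, M. B. Nathanson, I. Ruzsa, \emph{The polynomial method and restricted sums of congruence classes}, J. Number Theory \textbf{56} (1996), 404--417.

\bibitem{d} J. Dieudonn\'e, \emph{Une propri\'et\'e des racines de l'unit\'e}, Rev. Un. Mat. Argentina \textbf{25} (1970/71), 1--3.

\bibitem{donoho} D. L. Donoho, P. B. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{ei} R. J. Evans, I. M. Isaacs, \emph{Generalized Vandermonde determinants and roots of unity of prime order}, Proc. Amer. Math. Soc. \textbf{58} (1976), 51--54.

\bibitem{ekl} S. Evra, E. Kowalski, A. Lubotzky, \emph{Good cyclic codes and the uncertainty principle}, Enseign. Math. \textbf{63} (2017), 305--332; arXiv:1703.01080.

\bibitem{frenkel} P. E. Frenkel, \emph{Simple proof of Chebotar\"ev's theorem on roots of unity}, arXiv:math/0312398.

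\bibitem{gkk} S. R. Garcia, G. Karaali, D. J. Katz, \emph{An improved uncertainty principle for functions with symmetry}, arXiv:1807.07648.

\bibitem{ggi} D. Goldstein, R. M. Guralnick, I. M. Isaacs, \emph{Inequalities for finite group permutation modules}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4017--4042; arXiv:math/0310169.

\bibitem{ht} L. Hajdu, R. Tijdeman, \emph{Algebraic aspects of discrete tomography}, J. Reine Angew. Math. \textbf{534} (2001), 119--128.

\bibitem{ks} G. Kiss, G. Somlai, \emph{Special directions on the finite affine plane}, arXiv:2109.13992.

\bibitem{newman} M. Newman, \emph{On a theorem of \v{C}ebotarev}, Linear and Multilinear Algebra \textbf{3} (1976), 259--262.

\bibitem{smith} K. T. Smith, \emph{The uncertainty principle on groups}, SIAM J. Appl. Math. \textbf{50} (1990), 876--882.

\bibitem{sl} P. Stevenhagen, H. W. Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

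\bibitem{tao} T. Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), 121--127; arXiv:math/0308286.

\end{thebibliography}

\end{document}
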